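\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}

\title[Expansions of the critical price near maturity]{Higher order expansions of the critical price of the American put near maturity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the critical price of an American put near maturity beyond its leading term, in exponential L\'evy models with a Brownian component. If the critical price tends to a level below the strike, we obtain an expansion to every order, for every L\'evy measure. For piecewise smooth jump distributions it is a series in powers of $\sqrt\theta$, where $\theta$ is the time to maturity. If the critical price tends to the strike, we determine the squared logarithmic distance to the strike up to $o(\theta)$ for every L\'evy measure, and to every order under a logarithmic condition on the small jumps.
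\end{abstract}

\maketitle

\section*{Introduction}

Let $b=b(T-\theta)$ be the critical price of an American put with strike $K$ and maturity $T$. Let $r$ and $\delta$ be the interest and dividend rates, $\sigma>0$ the volatility and $\nu$ the L\'evy measure of the logarithm of the stock price. Lamberton and Mikou \cite{LM1} showed that the limit $b(T)$ of $b$ depends on the sign of
\[
\bar d=r-\delta-\int(e^y-1)^+\nu(dy).
\]
It equals $K$ if $\bar d\ge0$, and is smaller than $K$ if $\bar d<0$. In the jump diffusion model, where $\nu$ is finite, the leading terms are
\begin{align*}
K-b&\sim\sigma K\sqrt{\theta|\ln\theta|}&&\text{if }\bar d>0,\\
K-b&\sim\sigma K\sqrt{2\theta|\ln\theta|}&&\text{if }\bar d=0,\\
b(T)-b&\sim y_{\lambda,\beta}\,\sigma b(T)\sqrt\theta&&\text{if }\bar d<0.
\end{align*}
For $\nu=0$ they are due to Barles et al.\ \cite{BBRS} and to Lamberton and Villeneuve \cite{LV}. With jumps, the first is due to Pham \cite{Pham}. The other two are the main theorems of Bouselmi and Lamberton \cite{BL}, who define $y_{\lambda,\beta}$ by an optimal stopping problem. The first equivalent was extended to jumps of finite variation in \cite{LM2}. Figueroa-L\'opez and Gong \cite{FG} extended it to all $\nu$, and extended the third to jumps of finite variation.

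To our knowledge, further terms have been found only without jumps. For $\delta=0$ see Goodman and Ostrov \cite{GO} and Chen and Chadam \cite{CC}. Formal expansions with dividends are in \cite{WDH,AM,EKK}.

In this paper we obtain the further terms in the presence of jumps. If $\bar d<0$, we prove for \emph{every} L\'evy measure and every $n$ that (Theorem \ref{th:all})
\[
\ln\frac b{b(T)}=-y_*\sigma\sqrt\theta+\beta_1+\dots+\beta_n+O\big(\sqrt\theta\,\omega^{n+1}\big).
\]
Here $\omega\to0$ is explicit, and each $\beta_m=O(\sqrt\theta\,\omega^m)$ comes from a linear heat equation outside a parabola. If $\nu$ is finite and consists of a piecewise smooth density and finitely many atoms, as in the models of Merton and Kou, then $b$ has a complete expansion in powers of $\sqrt\theta$ (Theorem \ref{th:series}). If $\nu$ is finite, with a continuous density $\dot\nu$ near $k=\ln(K/b(T))$, then
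\[
\ln\frac b{b(T)}=-y_0\sigma\sqrt\theta-\Big(\frac{\sigma^2\dot\nu(k)}{2a}+\frac{\gamma_0y_0^2+I_+/a}{1+y_0^2}\Big)\theta+o(\theta),
\]
with $y_0\approx0.6388$ and explicit constants $a,\gamma_0,I_+$. Small jumps of stable type with index $Y\in(1,2)$ give instead a second term of exact order $\theta^{(3-Y)/2}$ (Theorem \ref{th:second}).

If $\bar d\ge0$, let $f_\theta$ be the density of the log-return with its positive jumps removed. We prove for \emph{every} L\'evy measure that $y=\ln(K/b)$ satisfies (Theorem \ref{th:density})
\[
\frac{\sigma^2}2f_\theta(y)\sim r-\delta e^{-y}-\int(e^{z-y}-1)^+\nu(dz).
\]
This determines $y^2$ up to $o(\theta)$. In any jump diffusion model with $\bar d=0$ it gives
\[
\ln^2\frac Kb=\sigma^2\theta\big(2L-\ln L+o(1)\big),\qquad L=-\ln\Big(4\sqrt\pi\,\big(r+\nu((0,\infty))\big)\theta\Big).
\]
So the jumps, which do not affect the leading term in this case, do affect the term of order $\theta$. Under a logarithmic condition on the small jumps we obtain all orders (Theorem \ref{th:log}). When $\bar d\ge0$ and that condition fails, we do not go beyond Theorem \ref{th:density}. We do not treat $\sigma=0$, and we do not claim that any of the series converges.

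Our method is to construct approximate prices that satisfy smooth fit exactly, and to compare them with the true price. For $\bar d<0$ the starting point is a variant of the similarity solution of \cite{WDH}. For $\bar d\ge0$ we borrow from Jourdain and Martini \cite{JM} the idea of correcting a European price by a function of the stock price alone.

Section 1 contains the comparison lemma and Section 2 the estimates on the European price. Sections 3 and 4 treat $\bar d<0$ and $\bar d\ge0$. The technical lemmas are proved in two appendices.

\section{Preliminary}

The stock price is $S_0e^{X}$, where $X$ is a L\'evy process with Gaussian coefficient $\sigma>0$ and L\'evy measure $\nu$, and $\E e^{X_\theta}=e^{(r-\delta)\theta}$ with $r>0$, $\delta\ge0$. In particular $\int_{y>1}e^y\nu(dy)<\infty$. The value $\bar d=-\infty$ is allowed.

Prices are homogeneous in $(S_0,K)$, and passing to the time $t=\sigma^2\theta$ divides $r$, $\delta$ and $\nu$ by $\sigma^2$. \emph{From now on $K=\sigma=1$, and $t$ is the time to maturity.} Estimates are meant for small $t$. Constants may depend on the model and on the order considered. We write $B$ for the Brownian part of $X$, and $\phi_t$, $p_t$ for the densities of $B_t$, $X_t$.

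Let $P(t,x)$, $P_e(t,x)$ and $\CC(t,x)$ be the prices of the American put, the European put and the European call when the stock price is $e^x$. Let $s(t)$ be the logarithm of the critical price, so that $P=1-e^x$ exactly when $x\le s(t)$. For a strike $K'$, the price is denoted by $P_{K'}$ and the boundary is $s+\ln K'$.

The generator of $X$ killed at rate $r$ is $\frac12\pa_x^2+J$, where, for some constant $\mu$,
\[
Jf(x)=\mu f'(x)-rf(x)+\int\big(f(x+y)-f(x)-yf'(x)1_{|y|\le1}\big)\nu(dy).
\]
The function
\[
\eps(t)=\sqrt t+\int_{|y|\le1}\big(y^2\wedge|y|\sqrt t\big)\nu(dy)
\]
decreases to $0$ as $t\downarrow0$, and Taylor's formula gives
\begin{equation}\label{J}
\|Jf\|_\infty\le C\eps(t)\big(\|f''\|_\infty+t^{-1/2}\|f'\|_\infty\big)+C\|f\|_\infty .
\end{equation}
Put $\M=\pa_t-\frac12\pa_x^2-J$, $u_0=(e^x-1)^+$, $q=\delta e^x-r$ and
\begin{equation}\label{parity}
\Pi=P_e-(1-e^x)=\CC+e^x(1-e^{-\delta t})-(1-e^{-rt}).
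\end{equation}
Then $\M\Pi=q$ and $\Pi(0,\cdot)=u_0$. Moreover
\begin{equation}\label{call}
\CC_x=e^{-rt}\E[e^{x+X_t};\,x+X_t>0]\ge\CC,\qquad \CC_{xx}=\CC_x+e^{-rt}p_t(-x),
\end{equation}
so $\Pi_x$ is nondecreasing in $x$. Finally, let
\[
h(x)=q(x)+\int(e^{x+y}-1)^+\nu(dy)\quad(x<0),\qquad h(x)=\int(1-e^{x+y})^+\nu(dy)\quad(x>0).
\]

We call $(v,c)$ an \emph{admissible pair} on $(0,t_0]$ if:
\begin{itemize}
\item $c$ is continuous on $(0,t_0]$, and $v$ is continuous on $[0,t_0]\times\R$ and $C^1$ for $t>0$;
\item $Q=v-\Pi$ vanishes at $t=0$, and $Q$, $Q_t$, $Q_x$ and the weak derivative $Q_{xx}$ are bounded;
\item $v=0$ for $x\le c(t)$, and $v_x>0$ for $x>c(t)$.
\end{itemize}
Its \emph{residual} is the function $R=\M Q=\M v-q$ on $\{x>c(t)\}$.

\begin{lemma}\label{compare}
Let $(v,c)$ be admissible and $0\le\rho<r$. If $R\ge-\rho$, then $s\ge c-\ln(1+\rho/r)$. If $R\le\rho$, then $s\le c-\ln(1-\rho/r)$.
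\end{lemma}

\begin{proof}
Dynkin's formula applies to $Q$: mollify, and use that $X_t$ has a density.

Suppose $R\ge-\rho$. For $x>c(t)$ we have $\frac12v_{xx}\le v_t+\rho-(q+Jv)$. The right side is continuous in $x$, and $v_t=v_x=0$ at $c(t)$. Since $v_x>0$ to the right of $c(t)$, we must have $q+Jv\le\rho$ at $c(t)$. For $x\le c(t)$ the function $q+Jv=q+\int v(t,x+y)\nu(dy)$ is nondecreasing. Hence $\M Q=-(q+Jv)\ge-\rho$ for $x<c(t)$ as well.

Let $K'=1+\rho/r$ and $\bar P=v+K'-e^x=P_e+Q+\rho/r$. Then $\M\bar P\ge0$, so $e^{-r\tau}\bar P(t-\tau,x+X_\tau)$ is a supermartingale. Its terminal value is nonnegative, so $\bar P\ge0$. Also $\bar P\ge K'-e^x$. Therefore $\bar P\ge P_{K'}$. At $x=c(t)$ this gives $P_{K'}=K'-e^x$, that is, $c\le s+\ln K'$.

Suppose $R\le\rho$, and define $\bar P$ in the same way with $K'=1-\rho/r$. The same process is a submartingale until $v$ vanishes or $\tau=t$, and at that time $\bar P\le(K'-e^x)^+$. Thus $P_{K'}\ge\bar P>K'-e^x$ for $x>c(t)$, that is, $s+\ln K'\le c$.
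\end{proof}

\section{Estimates for the European price}

The three lemmas of this section are proved in Appendix 1.

Assume first that $\bar d<0$. On $(-\infty,0)$ the convex function $h$ increases from $-r$ to $-\bar d$. Let $x_0=-k$ be its zero, and put
\[
a=h'(x_0-)=r+\nu((k,\infty)),\qquad\lambda=\nu(\{k\})=h'(x_0+)-a,\qquad \xi=\frac{x-x_0}{\sqrt t}.
\]
With $\Psi_m(\xi)=\E\big[((B_1-\xi)^+)^m\big]$, define
\begin{gather*}
\Phi(\xi)=a\xi+\lambda\Psi_1(-\xi),\qquad\Theta=\Pi-t^{3/2}\Phi(\xi),\\
\omega(t)=\eps(t)+\int_{y>k/2,\ y\ne k}\Big(1\wedge\frac t{(y-k)^2}\Big)\nu(dy).
\end{gather*}
The function $\omega$ decreases to $0$ as $t\downarrow0$.

\begin{lemma}\label{euro1}
Let $\bar d<0$, $i,j\ge0$ and $M>0$.
\begin{enumerate}
\item For $x\le x_0/2$, $|\pa_t^i\pa_x^j\Pi|\le Ct^{1-i-(j-1)^+/2}$.
\item For $|\xi|\le M$, $|\pa_t^i\pa_x^j\Theta|\le C\omega(t)\,t^{(3-j)/2-i}$.
\item If $\nu$ has a bounded density near $k$, then $\Theta=o(\eps(t)t^{3/2})+O(t^2)$ for $|\xi|\le M$.
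\end{enumerate}
\end{lemma}

Assume now that $\bar d\ge0$. The positive jumps of $X$ are then summable. Let $Z_t$ be their sum, and let $f_t$ be the density of $X_t-Z_t$. For $y>0$ put $\alpha=y/\sqrt t$ and
\[
g(y)=-h(-y)=\bar d+\delta(1-e^{-y})+\int_{z>0}e^z\big(1-e^{-(z\wedge y)}\big)\nu(dz).
\]
The function $g$ is concave, nondecreasing and at most $r$. For $y\le1$,
\begin{equation}\label{g}
g(y)\ge \frac{ry}2,\qquad 0\le g'(y)\le \frac{g(y)}y,\qquad\int_{z>0}(z\wedge y)e^z\nu(dz)\le2g(y).
\end{equation}

\begin{lemma}\label{saddle}
Let $\bar d\ge0$. Then $f_t\ge t^{-1/2}/C$ on $[-\sqrt t,\sqrt t]$, and uniformly in $y\ge\sqrt t$:
\begin{enumerate}
\item $\ln(\sqrt{2\pi t}\,f_t)\sim-\alpha^2/2$, \ $f_t'/f_t\sim-y/t$, \ $|f_t''|\le C(y/t)^2f_t$, and
\[
t\,\pa_t\ln f_t=(1+o(1))\alpha^2/2+O(1);
\]
\item if $\alpha^2\eps(t)\le1$, then $f_t^{(j)}=\phi_t^{(j)}\big(1+O(\alpha^2\eps(t))\big)$ for $j=0,1$.
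\end{enumerate}
\end{lemma}

\begin{lemma}\label{euro2}
Let $\bar d\ge0$, and let $y\ge\sqrt t$ satisfy $g(y)\le f_t(y)\le4g(y)$. Write $g=g(y)$ and
\[
\vartheta=\eps(t)+t^{1/4}+\frac{\sqrt t}g\int_{(0,t^{1/4}]}\Big(1\wedge\frac zy\Big)\nu(dz).
\]
Then $\frac12|\ln t|\le\alpha^2\le3|\ln t|$, $\vartheta=o(1)$, and:
\begin{enumerate}
\item for $x\le-y$, $|\Pi|+|\Pi_x|\le Cg\sqrt t$, $|\Pi_{xx}|\le Cg$ and $|\Pi_t|\le C$;
\item for $-y\le x\le0$, $\Pi_{xx}\ge g/C$;
\item at $x=-y$,
\begin{gather*}
\Pi_{xx}=f_t(y)+O(\vartheta g),\qquad\Pi_t=\tfrac12f_t(y)-g+O(\vartheta g),\\
\Pi_{xt}=-\tfrac12f_t'(y)+g'(y)+O(\vartheta gy/t).
\end{gather*}
\end{enumerate}
\end{lemma}

\section{Regular case}

In this section $\bar d<0$.

\subsection{An auxiliary linear problem}

We have
\[
(\pa_t-\tfrac12\pa_x^2)\big(t^{m/2}U(\xi)\big)=\tfrac12t^{m/2-1}\mathcal O_mU,\qquad \mathcal O_mU=mU-\xi U'-U''.
\]
Also $\mathcal O_m\Psi_m=0$, $\Psi_m'=-m\Psi_{m-1}$ and $\Psi_{m+1}=m\Psi_{m-1}-\xi\Psi_m$.

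The ratio $-\Phi/\Psi_3$ tends to $0$ at $-\infty$, is positive near $-\infty$, and is nonpositive on $[0,\infty)$. So it attains a maximum $A>0$ at some point $\xi_0=-y_*<0$. The function
\[
V=\Phi+A\Psi_3
\]
satisfies $V(\xi_0)=V'(\xi_0)=0$ and $V''>0$. In particular $\xi_0$ is unique. Since $\mathcal O_3V=2\Phi$, we have $V''(\xi_0)=-2\Phi(\xi_0)$. When $\lambda=0$ we write $y_0$ for $y_*$. It solves $\Psi_3(-y_0)=3y_0\Psi_2(-y_0)$.

Let $s_0(t)=x_0-y_*\sqrt t$. In the variable $z=x-s_0(t)$, the heat operator becomes
\[
\HH=\pa_t-s_0'(t)\pa_z-\tfrac12\pa_z^2 .
\]
For a positive function $w(t)$, let $\Sy(w)$ be the set of functions $f(t,z)$, $z\ge0$, such that every $\pa_t^if$ is continuous and $|\pa_t^if|\le C_it^{-i}w(t)$. Let $\W(w)$ be the set of $W$ with
\[
W\in\Sy(t^{3/2}w),\qquad W_z\in\Sy(tw),\qquad W_{zz}\in\Sy(\sqrt t\,w).
\]
We extend functions by $0$ to $z<0$. By \eqref{J},
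\begin{equation}\label{JW}
W\in\W(w)\ \text{ and }\ W=W_z=0\text{ at }z=0\quad\Longrightarrow\quad JW\in\Sy(\sqrt t\,\eps w).
\end{equation}

\begin{lemma}\label{linear}
For bounded measurable $f$, the problem $\HH v=f$ for $z>0$, $v(t,0)=0$, $v(0,z)=0$ has a unique bounded solution $v=Gf$.
\begin{enumerate}
\item $|Gf|+\sqrt t\,|\pa_zGf|\le Ct\sup_{(0,t]\times\R_+}|f|$.
\item If $f_n\to f$ pointwise and boundedly, then $Gf_n\to Gf$ and $\pa_zGf_n\to\pa_zGf$ pointwise on $z\ge0$.
\item If $w$ is nondecreasing and $f\in\Sy(\sqrt t\,w)$, then $Gf\in\W(w)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix 2.

\subsection{Expansion of the critical price}

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
\hat\Pi=\chi(\xi)\Pi,\qquad F=\M\hat\Pi,\qquad F_0=(\pa_t-\tfrac12\pa_x^2)\big(t^{3/2}(\chi\Phi)(\xi)\big).
\]
By Lemma \ref{euro1}, $\hat\Pi$ satisfies the bounds (1) of that lemma on all of $\R$. Now $F-F_0=(\pa_t-\frac12\pa_x^2)(\chi\Theta)-J\hat\Pi$. So Lemma \ref{euro1} and \eqref{J} give, for $\xi\ge-M$,
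\begin{equation}\label{F}
|\pa_t^i\pa_x^jF_0|\le Ct^{(1-j)/2-i},\qquad|\pa_t^i\pa_x^j(F-F_0)|\le C\omega\,t^{(1-j)/2-i}.
\end{equation}
For $z\ge0$ let $W_0(t,z)=t^{3/2}(\chi\Phi+A\Psi_3)(\xi_0+z/\sqrt t)$. Then $\HH W_0=F_0(t,z+s_0)$. At $z=0$ we have $W_0=\pa_zW_0=0$ and $\pa_z^2W_0=\sqrt t\,V''(\xi_0)$. Define recursively, for $n\ge0$ and $z\ge0$,
\begin{gather*}
R_n=\pa_tW_n-s_n'\pa_zW_n-\tfrac12\pa_z^2W_n-JW_n-F(t,z+s_n),\\
\beta_{n+1}=\frac{\pa_zGR_n(t,0)}{\sqrt t\,V''(\xi_0)},\qquad s_{n+1}=s_n+\beta_{n+1},\qquad W_{n+1}=W_n-GR_n+\beta_{n+1}\pa_zW_0 .
\end{gather*}

\begin{theorem}\label{th:all}
Let $\bar d<0$. For every $n\ge0$ we have $\beta_{n+1}=O(\sqrt t\,\omega^{n+1})$ and
\[
s(t)=x_0-y_*\sqrt t+\beta_1(t)+\dots+\beta_n(t)+O\big(\sqrt t\,\omega(t)^{n+1}\big).
\]
\end{theorem}

For finite $\nu$, the case $n=0$ is the theorem of \cite{BL} together with a rate, and $y_*$ is their constant.

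\begin{proof}
\textbf{Estimating the residual.} We show by induction that $W_n=\pa_zW_n=0$ at $z=0$, and that
\begin{equation}\label{ind}
W_n-W_0\in\W(\omega),\qquad s_n-s_0\in\Sy(\sqrt t\,\omega),\qquad R_n\in\Sy(\sqrt t\,\omega^{n+1}).
\end{equation}
For $n=0$ we have $R_0=(F_0-F)(t,z+s_0)-JW_0$, and we use \eqref{JW} and \eqref{F}.

Assume \eqref{ind}, and write $\beta=\beta_{n+1}$ and $D=W_{n+1}-W_n$. Lemma \ref{linear} gives $\beta\in\Sy(\sqrt t\,\omega^{n+1})$ and $D\in\W(\omega^{n+1})$. The choice of $\beta$ gives $D=D_z=0$ at $z=0$. Since
\[
\HH D=-R_n+\beta'\pa_zW_0+\beta\,\pa_xF_0(t,z+s_0),
\]
we obtain
\begin{equation}\label{step}
\begin{aligned}
R_{n+1}={}&\beta'\pa_z(W_0-W_{n+1})-(s_n'-s_0')D_z-JD\\
&-\big[F(t,z+s_{n+1})-F(t,z+s_n)-\beta\,\pa_xF_0(t,z+s_0)\big].
\end{aligned}
\end{equation}
The first three terms belong to $\Sy(\sqrt t\,\omega^{n+2})$, by \eqref{ind} and \eqref{JW}. The bracket equals
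\[
\beta\int_0^1\big(\pa_xF(t,z+s_n+\tau\beta)-\pa_xF_0(t,z+s_0)\big)d\tau,
\]
and the integral belongs to $\Sy(\omega)$ by \eqref{F}. This completes the induction.

\textbf{Comparison.} Let $Q_n=W_n(t,x-s_n)-\hat\Pi$ and $v_n=\Pi+Q_n$. Then $v_n=0$ for $x\le s_n$, and $\M Q_n=R_n(t,x-s_n)$ for $x>s_n$. The regularity required of an admissible pair follows from \eqref{ind} and Lemma \ref{euro1}. It remains to check that $\pa_xv_n>0$ for $z=x-s_n>0$.
\begin{itemize}
\item If $z\le y_*\sqrt t/2$, then $v_n=W_n$ and $\pa_z^2W_n=\sqrt t\,(V''(\xi)+O(\omega))>0$.
\item If $z\ge y_*\sqrt t/2$ and $\xi\le1$, then $\pa_xv_n=t(V'(\xi)+O(\omega))>0$.
\item If $\xi\ge1$, then $\pa_xv_n\ge t(V'(1)-C\omega)>0$, because $\Pi_x$ and $\Psi_3'$ are nondecreasing.
\end{itemize}
So $(v_n,s_n)$ is admissible. Apply Lemma \ref{compare} on $(0,t]$ with $\rho=C\sqrt t\,\omega(t)^{n+1}$.
\end{proof}

\subsection{Power series and the second term}

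Let $\mathcal P$ be the set of functions on $\R$ that are $C^\infty$ outside a finite set, with each derivative bounded there.

\begin{theorem}\label{th:series}
Let $\bar d<0$. Assume that $\nu$ is the sum of finitely many atoms and of a density $\dot\nu\in\mathcal P$ whose derivatives of all orders are integrable. Then there are constants $c_j$ such that, for every $N$,
\[
s(t)=x_0-y_*\sqrt t+\sum_{j=2}^Nc_jt^{j/2}+O(t^{(N+1)/2}).
\]
\end{theorem}

Let $\mathcal P_0\subset\mathcal P$ consist of the functions that decrease rapidly together with all their derivatives. An \emph{elementary term of order} $j\in\mathbb Z$ is either an outer term $t^{j/2}u(z)$ with $u\in\mathcal P$, or an inner term $t^{j/2}U((z-c)/\sqrt t)$ with $U\in\mathcal P_0$ and $c\in\R$. We call $f(t,z)$ \emph{expandable} if, for every $N$, it is a finite sum of elementary terms up to $O(t^N)$ in $L^\infty(dz)$. The next lemma is proved in Appendix 2.

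\begin{lemma}\label{expand}
Under the assumptions of Theorem \ref{th:series}:
\begin{enumerate}
\item If $f_1,f_2$ are expandable, so are $f_1f_2$ and $\int f_1(t,z+y)\nu(dy)$.
\item If $c(t)$ has an asymptotic series in $\sqrt t$ that starts with $x_0-y_*\sqrt t$, then $F(t,z+c(t))$ is expandable.
\item If $f$ is bounded and expandable, then $Gf$ and $\pa_zGf$ are expandable, and $\pa_zGf(t,0)$ has an asymptotic series in $\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:series}]
Here $\omega=O(\sqrt t)$, so it suffices to show that each $\beta_n$ has an asymptotic series in $\sqrt t$. Note that $J$ is a combination of $\pa_z$, the identity, and the integral operator in Lemma \ref{expand}(1). So $W_0$, $\pa_zW_0$ and $R_0$ are expandable.

Suppose that $W_n$, $\pa_zW_n$, $R_n$ are expandable and that $s_n$, $s_n'$ have asymptotic series. By Lemma \ref{expand}(3), $\beta_{n+1}$ has an asymptotic series, and $W_{n+1}$, $\pa_zW_{n+1}$ are expandable. The series of $\beta_{n+1}$ can be differentiated: a remainder which is $O(t^N)$ and has second derivative $O(t^{-2})$ has first derivative $O(t^{N/2-1})$. Then \eqref{step} shows that $R_{n+1}$ is expandable.
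\end{proof}

We now compute the second term in two cases. Let $V_+=V1_{[\xi_0,\infty)}$.

\begin{theorem}\label{th:second}
Let $\bar d<0$, and let $\nu$ have a continuous density $\dot\nu$ near $k$.
\begin{enumerate}
\item If $\nu$ is finite, then
\[
s(t)=x_0-y_0\sqrt t-\Big(\frac{\dot\nu(k)}{2a}+\frac{\gamma_0y_0^2+I_+/a}{1+y_0^2}\Big)t+o(t),
\]
where $\gamma_0=r-\delta-\int(e^y-1)\nu(dy)$ and $I_\pm=\int_{\pm y>0}h(x_0+y)\nu(dy)$.
\item Suppose that $\nu$ has a density near $0$, with $|y|^{1+Y}\dot\nu(y)\to c_\pm$ as $y\to0\pm$, where $1<Y<2$ and $c_++c_->0$. Then
\[
s(t)=x_0-y_0\sqrt t-c\,t^{(3-Y)/2}+o(t^{(3-Y)/2}),
\]
where
\begin{gather*}
c=\frac1{ay_0}\int_{\xi_0}^\infty\varrho(\xi)\frac{\Psi_{5-Y}(\xi)}{\Psi_{5-Y}(\xi_0)}e^{(\xi^2-\xi_0^2)/2}d\xi>0,\\
\varrho(\xi)=\int_\R\big(V_+(\xi+y)-V(\xi)-yV'(\xi)\big)\frac{c_{\operatorname{sgn}y}}{|y|^{1+Y}}\,dy.
\end{gather*}
\end{enumerate}
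\end{theorem}

\begin{proof}
We have $\lambda=0$, $\Phi(\xi)=a\xi$ and $V''(\xi_0)=2ay_0$. Also
\[
Q_0=t^{3/2}(V_+-\Phi)(\xi)-\chi\Theta,\qquad -R_0=(\pa_t-\tfrac12\pa_x^2)(\chi\Theta)+JQ_0 .
\]
Let $m=2$ in case (1) and $m=3-Y$ in case (2), so that $\omega=O(t^{(m-1)/2})$. We show below that, at fixed $\xi$, $t^{-1-m/2}\Theta$ has a limit $\Phi_1(\xi)$ and $t^{-m/2}JQ_0$ has a limit $\varrho(\xi)$ for $\xi>\xi_0$. By Lemma \ref{euro1}(2), the scaled derivatives of $\Theta$ then converge too.

The equation $\HH v=f$ is invariant under parabolic scaling. So Lemma \ref{linear}(2) shows that $-t^{-1-m/2}GR_0$ converges, together with its $\xi$-derivative, to $\chi\Phi_1+U$. Here $U$ is the bounded solution on $[\xi_0,\infty)$ of $\mathcal O_{m+2}U=2\varrho$, $U(\xi_0)=-\Phi_1(\xi_0)$. Theorem \ref{th:all} with $n=1$ gives
\begin{equation}\label{resp}
s-s_0=-\frac{(\Phi_1+U)'(\xi_0)}{2ay_0}\,t^{m/2}+o(t^{m/2}).
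\end{equation}

(1) Here $Jf=\mu_0f'-rf+\int(f(\cdot+y)-f)\nu(dy)$ with $\mu_0=\gamma_0-\frac12$. In the sense of distributions, $(\frac12\pa_x^2+J)(1-e^x)^+$ is $h$ plus half the Dirac mass at $0$. Hence, for $x<0$,
\[
\Pi(t,x)=\int_0^te^{-r\tau}\big(\tfrac12p_\tau(-x)+\E h(x+X_\tau)\big)d\tau .
\]
The function $h$ is bounded, continuous off $0$ and $C^2$ near $x_0$, with $h_2:=h''(x_0)=a+\dot\nu(k)$. Conditioning on the number of jumps gives, for $\tau\le t$ and bounded $\xi$,
\begin{gather*}
p_\tau(-x)=\tau\dot\nu(k)+o(t),\\
e^{-r\tau}\E h(x+X_\tau)=h(x)+\tau\big(\tfrac12h_2+\mu_0a+I_++I_-\big)+o(t).
\end{gather*}
Therefore $\Phi_1=\frac12h_2(\xi^2+1)-\frac a4+\frac12(\mu_0a+I_++I_-)$.

At $x+y$, the ratio $Q_0/t$ is bounded and tends to $-h(x_0+y)1_{y<0}$. So $\varrho=\mu_0A\Psi_3'-I_-$, and $U=\mu_0A\Psi_3'-\frac12I_-+A_1\Psi_4$ for some constant $A_1$. At $\xi_0$ we have
\[
A\Psi_3'=-a,\qquad A\Psi_3''=2ay_0,\qquad \Psi_4'/\Psi_4=-4y_0/(1+y_0^2).
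\]
The boundary condition determines $A_1$, and we find
\[
(\Phi_1+U)'(\xi_0)=h_2y_0+2ay_0\mu_0+\frac{2y_0(I_+-a\gamma_0)}{1+y_0^2}.
\]
Now use \eqref{resp}.

(2) Lemma \ref{euro1}(3) gives $\Phi_1=0$. In $JQ_0$, the drift, the killing and the jumps outside a small neighbourhood of $0$ contribute $O(t)$. In the remaining integral replace $y$ by $y\sqrt t$. Since $|\pa_xQ_0|\le Ct$ and $|\pa_x^2Q_0|\le C\sqrt t$, dominated convergence gives the stated $\varrho$. It is positive by convexity of $V_+$. Multiply $\mathcal O_{5-Y}U=2\varrho$ by $\Psi_{5-Y}e^{\xi^2/2}$ and integrate by parts over $(\xi_0,\infty)$. This gives $U'(\xi_0)=2ay_0c$.
\end{proof}

\section{Limit case}

In this section $\bar d\ge0$.

\begin{theorem}\label{th:density}
For every L\'evy measure with $\bar d\ge0$, we have $|s(t)|/\sqrt t\to\infty$ and
\[
\lim_{t\to0}\frac{f_t(|s(t)|)}{2g(|s(t)|)}=1 .
\]
\end{theorem}

By Lemma \ref{saddle}(1) and \eqref{g}, this relation determines $s^2$ up to $o(t)$. If $\eps(t)\ln t\to0$, for instance if $\nu$ is finite, then $f_t$ can be replaced by $\phi_t$. Put
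\[
(\gamma,g_0)=(0,\bar d)\ \text{ if }\bar d>0,\qquad(\gamma,g_0)=\big(1,\,r+\nu((0,\infty))\big)\ \text{ if }\bar d=0 .
\]
When $g_0<\infty$ we have $g(y)\sim g_0y^\gamma$ as $y\to0$. This gives the formula for $\bar d=0$ stated in the introduction.

To describe the higher terms, consider formal power series $\sA,\sB$ in $\kappa$ with constant term $1$, and set
\[
\Delta=\frac{2(1+\gamma)\kappa^2}{1-\kappa-2\kappa^2\sB'/\sB},\qquad\mathcal D=\gamma+\Delta\frac d{d\kappa},\qquad\Sigma_i=\sum_{j\ge0}\frac{\kappa^j}{2^jj!}(\mathcal D)_{2j+i},
\]
where $(\mathcal D)_m=\mathcal D(\mathcal D-1)\cdots(\mathcal D-m+1)$. The system
\begin{equation}\label{system}
\Big(1+\frac\Delta{2\kappa}\Big)(\sB+\kappa\Sigma_1\sA)=1,\qquad\Sigma_0\sA=\sB
\end{equation}
has a unique solution. Indeed, at order $\kappa^n$ the first equation gives the coefficient $\sB_n$ in terms of earlier coefficients, and the second then gives $\sA_n$. One finds
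\[
\sB=1-\kappa+4\kappa^3+\cdots\quad(\gamma=0),\qquad\sB=1-3\kappa+5\kappa^2+17\kappa^3+\cdots\quad(\gamma=1).
\]

\begin{theorem}\label{th:log}
Let $\bar d\ge0$, and assume that for every $N$
\begin{equation}\label{L}
\int_{[-\eta,0)}z^2\nu(dz)+\int_{(0,\eta]}z^{1-\gamma}\nu(dz)=O(|\ln\eta|^{-N})\qquad(\eta\to0).
\end{equation}
Then, for every $N$,
\[
\frac{\phi_t(s(t))}{2g_0|s(t)|^\gamma}=\sum_{j<N}\sB_j\Big(\frac t{s(t)^2}\Big)^j+O(|\ln t|^{-N}).
\]
\end{theorem}

For finite $\nu$, condition \eqref{L} always holds if $\bar d>0$. If $\bar d=0$, it holds as soon as $\nu$ has a bounded density near $0$. Solving for $s$ gives
\begin{align*}
\frac{s^2}{2t}&=L+\frac1{2L}+\frac1{8L^2}-\frac{17}{24L^3}+O(L^{-4}),&&L=-\tfrac12\ln(8\pi\bar d^2t),&&\text{if }\bar d>0,\\
\frac{s^2}{2t}&=L-\frac{\ln L}2+\frac{\ln L+6}{4L}+O\Big(\frac{\ln^2L}{L^2}\Big),&&L=-\ln(4\sqrt\pi g_0t),&&\text{if }\bar d=0 .
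\end{align*}
For $\nu=0$ and $\delta=0$, the first line is the expansion of \cite{CC}. Both theorems rest on the following construction.

\begin{prop}\label{construct}
Let $y(t)$ be locally Lipschitz, with $y'\sim y/2t$, and satisfy the assumption of Lemma \ref{euro2}. Write $g=g(y(t))$. Let $H$ solve $H_t=\frac12H_{xx}$, and assume that
\[
|H|+|H_x|=O(g\sqrt t),\qquad H_{xx}=o(g),\qquad\text{uniformly in }x\ge-y(t).
\]
Put $\tilde\Pi=\Pi+H$ and, at the point $(t,-y(t))$,
\[
\Lambda_1=\tilde\Pi_t,\qquad\Lambda_2=\tilde\Pi_{xx}-\tilde\Pi_{xt}/y' .
\]
If $\Lambda_1=O(g)$ and $\Lambda_2=o(g)$, there is an admissible pair $(v,-y)$ with residual
\[
R=-\Lambda_1(t)+O\Big(\eps(t)g+\operatorname*{ess\,sup}_{(0,t]}|\Lambda_2|\Big).
\]
\end{prop}

\begin{proof}
For small $x<0$ define $\tau(x)$ by $y(\tau(x))=-x$. Let
\[
m(t)=-\int_0^t\Lambda_1,\qquad\ell(x)=\int_x^0\tilde\Pi_x(\tau(x'),x')dx'\ \ (x<0),\qquad\ell(x)=0\ \ (x\ge0).
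\]
Put $v=\tilde\Pi+m+\ell$ for $x>-y(t)$, and $v=0$ otherwise. The function $\tilde\Pi+m+\ell$ has zero gradient on the curve $x=-y(t)$, and tends to $0$ along it as $t\to0$. So it vanishes on the curve, and $v$ is $C^1$.

For $-y(t)<x<0$ we have $\tau(x)<t$, and $g(y(\cdot))$ is nondecreasing. Therefore $\ell'=O(g\sqrt t)$ and $\ell''=-\Lambda_2(\tau(x))=o(g)$. Together with Lemma \ref{euro2}(1), this gives, on all of $\R$,
\[
|Q|+|Q_x|\le Cg\sqrt t,\qquad|Q_{xx}|\le Cg,\qquad|Q_t|\le C .
\]
By \eqref{J}, $JQ=O(\eps g)$. So $R=m'-\frac12\ell''-JQ$ has the stated form.

On $(-y,0)$ we have $v_{xx}\ge g/C-o(g)>0$ by Lemma \ref{euro2}(2), hence $v_x>0$. For $x\ge0$ we have $v_x\ge\Pi_x(t,0)-o(1)>0$, since $\Pi_x(t,0)\to\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
Let $0<|\eta|\le\frac12$. By Lemma \ref{saddle}, $f_t/g$ decreases on $[\sqrt t,\infty)$ from a large value to $0$. So there is a unique $y=y_\eta(t)\ge\sqrt t$ with $f_t(y)=2(1+\eta)g(y)$, and Lemma \ref{euro2} applies to it. In particular $\alpha\to\infty$, and $g'/g\le1/y=o(y/t)$.

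Near this curve, the locally Lipschitz function $\ln(f_t/g)$ has derivatives $(1+o(1))y^2/2t^2$ in $t$ and $-(1+o(1))y/t$ in $y$. Hence $y_\eta$ is locally Lipschitz and $y_\eta'\sim y_\eta/2t$.

Take $H=0$. Lemma \ref{euro2}(3) gives $\Lambda_1=\eta g+o(g)$. It also gives $\Pi_{xx}\sim f_t$ and $\Pi_{xt}\sim f_t\,y/2t$, so $\Lambda_2=o(g)$. By Proposition \ref{construct}, the residual has the sign of $-\eta$ for small $t$. Lemma \ref{compare} with $\rho=0$ then gives $y_\eta\le-s\le y_{-\eta}$ for $\eta>0$ and small $t$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:log}]
Fix $N\ge1$ and a sign $\pm$. Truncate the solution of \eqref{system} after degree $N$, and add $\pm\kappa^N$ to the second polynomial. Call the results $\sA$ and $\sB_\pm$. Define $\Delta$, $\mathcal D$, $\Sigma_i$ from $\sB_\pm$, keeping only the terms $j\le N$ in $\Sigma_i$. This changes $\Delta$ by $O(\kappa^{N+3})$, so
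\begin{equation}\label{trunc}
\begin{gathered}
\sB_\pm-\Sigma_0\sA=\pm\kappa^N+O(\kappa^{N+1}),\\
\Big(1+\frac\Delta{2\kappa}\Big)(\sB_\pm+\kappa\Sigma_1\sA)=1\pm\kappa^N+O(\kappa^{N+1}).
\end{gathered}
\end{equation}

\textbf{The curve.} For small $\kappa>0$ define $y$ and $t$ by
\[
2g_0y^{1+\gamma}\sB_\pm(\kappa)=(2\pi\kappa)^{-1/2}e^{-1/(2\kappa)},\qquad t=\kappa y^2 .
\]
Equivalently, $\phi_t(y)=2\hat g\,\sB_\pm(t/y^2)$ with $\hat g=g_0y^\gamma$. Logarithmic differentiation gives $y\,d\kappa/dy=\Delta$ and $dt/dy=y(2\kappa+\Delta)$. We thus get a curve $y=y_\pm(t)$ with $y'\sim y/2t$, on which $1/\kappa$, $|\ln t|$ and $|\ln y|$ are comparable.

By \eqref{L}, the quantities $\eps(t)$, $\vartheta$, $g/\hat g-1$ and $yg'/\hat g-\gamma$ are $O(\kappa^M)$ for every $M$. For $g'$, use $yg'\le g-\bar d$ if $\gamma=0$, and $g'=\delta e^{-y}+\int_{z>y}e^{z-y}\nu(dz)$ if $\gamma=1$. Lemmas \ref{saddle}(2) and \ref{euro2}(3) now give, on the curve and up to $O(\hat g\kappa^{N+1})$,
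\begin{equation}\label{Picurve}
\Pi_t=\hat g(\sB_\pm-1),\qquad\Pi_{xx}=2\hat g\sB_\pm,\qquad y\Pi_{xt}=\hat g(\sB_\pm/\kappa+\gamma).
\end{equation}

\textbf{The correction.} Choose $H(0,\cdot)\in C^2$ with compact support in $(-\infty,0]$, such that $\varphi=\frac12H_{xx}(0,\cdot)$ satisfies
\[
\varphi(-y)=g_0y^\gamma\big(1-\sA(\kappa(y))\big)\qquad\text{for small }y>0 .
\]
Let $H=\phi_t*H(0,\cdot)$. For small $y$ and all $z>0$ we have $|\varphi(-z)|\le C\hat g\kappa(1+z/y)^2$, where $\hat g$ and $\kappa$ are evaluated at $y$. Integrating twice and using $y\kappa\le\sqrt t$, we see that $H$ satisfies the assumptions of Proposition \ref{construct}.

Next, $H_t=\frac12H_{xx}=\phi_t*\varphi$ and $(-y)^m\varphi^{(m)}(-y)=\hat g(\mathcal D)_m(1-\sA)$. Expand $\varphi$ by Taylor's formula within distance $y/2$ of $-y$. The Gaussian tail contributes less than $\hat g$ times any power of $\kappa$, both to $H_t$ and to $yH_{xt}$. Since $\Sigma_01=1$ and $\Sigma_11=\gamma$, we get, on the curve and up to $O(\hat g\kappa^{N+1})$,
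\begin{equation}\label{Hcurve}
H_t=\tfrac12H_{xx}=\hat g(1-\Sigma_0\sA),\qquad yH_{xt}=\hat g(\Sigma_1\sA-\gamma).
\end{equation}

\textbf{Comparison.} Add \eqref{Picurve} and \eqref{Hcurve}, and use \eqref{trunc}. Up to $O(\hat g\kappa^{N+1})$,
\[
\Lambda_1=\pm\hat g\kappa^N,\qquad\Lambda_2=2\Lambda_1+2\hat g-\hat g(2\kappa+\Delta)(\sB_\pm/\kappa+\Sigma_1\sA)=0 .
\]
So the residual in Proposition \ref{construct} has the sign $\mp$, and Lemma \ref{compare} gives $y_+\le-s\le y_-$.

Put $\kappa_\pm=t/y_\pm^2$. The quotient in the theorem lies between $\sB_-(\kappa_-)$ and $\sB_+(\kappa_+)$. Dividing the equations of the two curves gives
\[
\frac{\kappa_+-\kappa_-}{2\kappa_+\kappa_-}\le\ln\frac{\sB_+(\kappa_+)}{\sB_-(\kappa_-)}\le C(\kappa_+-\kappa_-)+C\kappa_+^N .
\]
Hence $\kappa_\pm=t/s^2+O(|\ln t|^{-N})$, and the theorem follows.
\end{proof}

\section*{Appendix 1: Proofs of lemmas}

We use the standard facts that $\E(1\wedge X_t^2)=O(t)$ for any L\'evy process, that $(X_t-B_t)/\sqrt t\to0$ in probability, and that $\E|e^{X_t}-1|=O(\sqrt t)$ in our model.

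\begin{proof}[Proof of Lemma \ref{euro1}]
Fix $i$, and let $\eta=1\wedge k/(8i+16)$. Write $X$ as the sum of $B$, the jumps of size $|y|>\eta$, and a L\'evy process $X^\eta$ with generator $J_\eta$. Put
\[
\CC^0=\phi_t*u_0,\qquad\CC^\eta=\E\,\CC^0(t,x+X_t^\eta),\qquad\NN f=\int_{|y|>\eta}f(\cdot+y)\nu(dy).
\]
With $r'=r+\nu(|y|>\eta)$,
\begin{equation}\label{poisson}
\CC=e^{-r't}\sum_{m\ge0}\frac{t^m}{m!}\NN^m\CC^\eta .
\end{equation}
We use the norm $\|f\|=\sup|f|/(1+e^x)$, for which $\NN$ is bounded.

\textbf{Estimating $\CC^\eta$.} We have $\|\CC^0\|\le C$, and $\|\pa_t^i\pa_x^j\CC^0\|\le Ct^{(1-j)/2-i}$ if $i+j\ge1$. As in \eqref{J}, $\|J_\eta f\|\le C\eps(\|f''\|+t^{-1/2}\|f'\|)$. So each application of $J_\eta$ multiplies the bound $t^{(1-j)/2-i}$ by $C\eps/t$. Now
\[
\pa_t^i\pa_x^j\CC^\eta=\E f(x+X_t^\eta),\qquad f=(\pa_t+J_\eta)^i\pa_x^j\CC^0,
\]
and $\|\E f(\cdot+X_t^\eta)-f\|\le Ct\|J_\eta f\|$. Therefore
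\begin{equation}\label{small}
\|\pa_t^i\pa_x^j(\CC^\eta-\CC^0)\|\le C\eps\,t^{(1-j)/2-i}.
\end{equation}
Since $i\eta<k/8$, the function $f$ is smaller than any power of $t$ on $x\le-k/4$. For $\zeta=|\ln t|/\eta$, the moment $\E e^{\zeta X_t^\eta}$ is bounded, so $\E[e^{X_t^\eta};X_t^\eta>k/4]=O(t^2)$. Hence $\pa_t^i\pa_x^j\CC^\eta=O(t^{2-i-(j-1)^+/2})$ on $x\le-k/2$. The same bounds hold for lower order derivatives. With \eqref{parity} and \eqref{poisson}, this yields
\begin{equation}\label{onejump}
\pa_t^i\pa_x^j\big(\Pi-t(q+\NN\CC^\eta)\big)=O\big(t^{2-i-(j-1)^+/2}\big)\qquad\text{on }x\le-k/2,
\end{equation}
and (1) follows.

\textbf{Estimating $\Theta$.} By \eqref{small} and \eqref{onejump}, in proving (2) we may replace $\Pi$ by $t\,\phi_t*\hat h$, where $\hat h=q+\NN u_0$. This function equals $h$ on $x\le-\eta$. Let $e(z)=\hat h(x_0+z)-az-\lambda z^+$. Then
\[
t\,\phi_t*\hat h-t^{3/2}\Phi(\xi)=t\,(\phi_t*e)(x-x_0).
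\]
Since $h'(x)=\delta e^x+\int_{y>-x}e^{x+y}\nu(dy)$, we have, for $|z|\le k/4$,
\[
|e(z)|\le C|z|\big(|z|+\nu(0<|y-k|\le|z|)\big).
\]
The measure here is at most $\omega(t)(1+z^2/t)$. So $|e(z)|\le C\omega\sqrt t\,(1+|z|/\sqrt t)^3e^{|z|}$ for all $z$. Differentiating the Gaussian kernel proves (2).

In case (3) we have $|e(z)|\le Cz^2e^{|z|}$, which contributes $O(t^2)$. For each $\rho>0$, we have $|\CC^\eta-\CC^0|\le C_\rho t(1+e^x)$ on $|x|\ge\rho$, because $u_0$ is smooth away from $0$. With \eqref{small} this gives
\[
|\NN(\CC^\eta-\CC^0)|\le C\nu(|y-k|\le2\rho)\,\eps\sqrt t+C_\rho t\qquad\text{for }|\xi|\le M .
\]
Since $\rho$ is arbitrary, (3) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{saddle}]
The lower bound holds because $f_t$ is the convolution of $\phi_t$ with the law of a variable that is $o(\sqrt t)$ in probability. Let $\psi(\zeta)=\ln\E e^{\zeta(X_1-Z_1)}$ for $\Re\zeta\ge0$. For every $l>0$,
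\[
f_t(y)=\frac1{2\pi i}\int_{\Re\zeta=l}e^{t\psi(\zeta)-\zeta y}d\zeta .
\]
The derivatives $f_t'$, $f_t''$ and $\pa_tf_t$ are obtained by inserting the factors $-\zeta$, $\zeta^2$ and $\psi(\zeta)$.

(1) The function $\psi''(\zeta)=1+\int_{z<0}z^2e^{\zeta z}\nu(dz)$ tends to $1$ uniformly as $\Re\zeta\to\infty$. Choose $l$ large with $t\psi'(l)=y$. Then $l\sim y/t$ and $\psi(l)\sim l^2/2$. For $\zeta=l+iu/\sqrt t$ we have, uniformly in $u\in\R$,
\begin{gather*}
t\psi(\zeta)-\zeta y=t\psi(l)-ly-(1+o(1))u^2/2,\\
t\psi(\zeta)=t\psi(l)+i\alpha u+O(u^2).
\end{gather*}
Integrating in $u$ gives the four assertions.

(2) For $|\zeta|\ge t^{-1/2}$, the L\'evy--Khintchine formula gives $|\psi(\zeta)-\zeta^2/2|\le C\eps(t)|\zeta|^2$. Taking $l=y/t$, we have
\[
f_t^{(j)}(y)=\phi_t(y)\,\E\big[(-\zeta)^je^{t(\psi(\zeta)-\zeta^2/2)}\big],\qquad\zeta=(\alpha+iB_1)/\sqrt t .
\]
The exponent is $O(\eps(t)(\alpha^2+B_1^2))$, which proves (2).
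\end{proof}

\begin{proof}[Proof of Lemma \ref{euro2}]
The bounds on $\alpha$ follow from Lemma \ref{saddle}(1) and $\sqrt t/C\le g\le r$. By \eqref{g}, $\vartheta\le\eps+t^{1/4}+2/\alpha$. Put $z_0=y/120$ and $M_j=g\,(y/t)^j$.

\textbf{Estimating the density.} By Lemma \ref{saddle}(1) and $\alpha^2\le3|\ln t|$, for $j\le2$,
\[
|f_t^{(j)}|\le CM_j\ \text{ on }[y,\infty),\qquad|f_t^{(j)}|\le CM_jt^{-1/10}\ \text{ on }[y-2z_0,\infty).
\]
Because of the Gaussian factor, $|f_t^{(j)}|\le Ct^{-(1+j)/2}$ everywhere, and $|f_t^{(j)}|\le Ct^{-j/2}$ on $(-\infty,-t^{1/4}/2]$.

A driftless subordinator with L\'evy measure $\tilde\nu$ exceeds $z_0$ at time $t$ with probability at most $2t\int(1\wedge z/z_0)\tilde\nu(dz)$, as one sees from its Laplace transform. Taking $\tilde\nu=e^z1_{z>0}\nu(dz)$ and using \eqref{g}, we get
\begin{equation}\label{Z}
\E[e^{Z_t};Z_t>z_0]\le Ctg/y .
\end{equation}

Write $p_t^{(j)}=\E f_t^{(j)}(\cdot-Z_t)$ for $j=0,1$. On $\{Z_t\le z_0\}$, replacing $Z_t$ by $0$ at a point of $[y,\infty)$ costs at most $C\,\E Z_t\,M_{j+1}t^{-1/10}\le Ct^{1/4}M_j$. By \eqref{Z}, the event $\{Z_t>z_0\}$ contributes at most $CM_j$. Hence
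\[
|p_t^{(j)}|\le CM_j\ \text{ on }[y,\infty),\qquad p_t\le Cg\,t^{-1/10}\ \text{ on }[y-z_0,\infty).
\]
At the point $y$ we split the event $\{Z_t>z_0\}$ in two. If some jump exceeds $t^{1/4}$, then $y-Z_t<-t^{1/4}/2$, and the contribution is at most $Ct^{-j/2}\,tg/y$. The rest of the event has probability at most $C\vartheta g\sqrt t$. Therefore
\[
p_t^{(j)}(y)=f_t^{(j)}(y)+O(\vartheta M_j).
\]

\textbf{Estimating the call.} On $[y-2z_0,\infty)$ we have $f_t'/f_t\le-y/2t$. With \eqref{call} and \eqref{Z} this gives
\[
\CC_x(t,x)\le C(t/y)\big(p_t(-x)+g\big)\qquad\text{for }-y\le x\le-y+z_0 .
\]
Since $\CC_x$ is increasing, \eqref{call} now yields, for $j=0,1$,
\begin{align*}
&\CC\le\CC_x\le Cg\sqrt t,\quad|\pa_x^{j+2}\CC|\le CM_j&&\text{for }x\le-y,\\
&|\pa_x^{j+1}\CC|\le Ct^{2/5}M_j&&\text{for }x\le-y+z_0,\\
&\pa_x^{j+2}\CC=(-1)^jf_t^{(j)}(y)+O(\vartheta M_j)&&\text{at }x=-y .
\end{align*}
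Note that $t\le Cg\sqrt t$. So \eqref{parity} gives the assertions on $\Pi$, $\Pi_x$ and $\Pi_{xx}$ in (1) and (3). For (2), note that $f_t\ge g$ on $[-\sqrt t,y]$ and $\PP(Z_t\le\sqrt t)\ge\frac12$. Hence $p_t\ge g/2$ on $[0,y]$.

\textbf{Estimating the time derivatives.} Write $J=J^-+J^+$, with $J^+f=\int_{z>0}(f(\cdot+z)-f)\nu(dz)$. By \eqref{parity}, for $x\le0$,
\[
\Pi_t=q+\tfrac12\CC_{xx}+J^-\CC+J^+\CC+O(t),
\]
and this can be differentiated in $x$. The operator $J^-$ only involves values to the left of $x$. So \eqref{J} gives $J^-\pa_x^j\CC=O(\eps M_j)$ on $x\le-y$. Also $J^+\CC$ is bounded there, since $0\le\CC_x\le e^x$. This completes (1).

We have $q+J^+u_0=h$ on $x<0$. So it remains to show that $D=\CC-u_0$ satisfies $J^+\pa_x^jD=O(\vartheta M_j)$ at $x=-y$, for $j=0,1$. We consider three ranges of jumps.
\begin{itemize}
\item The jumps $z\le z_0$ contribute at most $Ct^{2/5}M_j\int_0^1z\,\nu(dz)$.
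\item The jumps $z_0<z\le t^{1/4}$ have total mass at most $C\vartheta g/\sqrt t$, and $|\pa_x^jD|\le Ct^{(1-j)/2}$ on $x\le1$.
\item Let $z>t^{1/4}$. At the point $z-y\ge t^{1/4}/2$, parity gives $\pa_x^jD=\pa_x^jP_e+O(te^z)$. This is $O(t^{(3-j)/4}e^z)$, because $\E(1\wedge X_t^2)=O(t)$. By \eqref{g}, its integral is at most $Ct^{(3-j)/4}g/y\le Ct^{1/4}M_j$. Finally, $|\pa_x^jD(t,-y)|\,\nu(z>t^{1/4})\le Cg\,t^{1/4}$.
\end{itemize}
This proves (3).
\end{proof}

\section*{Appendix 2: A study of the operator $G$}

\begin{proof}[Proof of Lemma \ref{linear}]
We use the classical local estimate up to a flat boundary \cite[Ch.~IV, \S\S9--10]{LSU}. For a heat operator with bounded drift and a solution vanishing at $z=0$, the $L^4$ norms of $v_t$, $v_z$, $v_{zz}$ on a cylinder are controlled by the $L^4$ norms of $v$ and $f$ on a cylinder that is larger in space and starts earlier. By \cite[Ch.~II, Lemma~3.3]{LSU}, these norms control H\"older norms of $v$ and $v_z$.

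The equation is invariant under $(t,z)\mapsto(\tau t,\sqrt\tau z)$. So it is enough to apply the estimate for $t\in[\frac14,1]$, where the drift is smooth. The maximum principle gives uniqueness and $|v|\le t\sup|f|$. Existence follows by solving from an initial time $\eta>0$ and letting $\eta\to0$. The local estimate gives (1). Together with compactness and uniqueness, it also gives (2).

For (3), take difference quotients in $t$. They show that $\pa_t^iv$ vanishes at $z=0$ and solves
\[
\HH\pa_t^iv=\pa_t^if+\sum_{l=1}^i\binom il s_0^{(l+1)}\pa_t^{i-l}v_z .
\]
By induction on $i$, the local estimate bounds $\pa_t^iv$ and $\pa_t^iv_z$. The equation $\frac12v_{zz}=v_t-s_0'v_z-f$ then bounds $\pa_t^iv_{zz}$. Scaling back, and using that $w$ is nondecreasing, we obtain $v\in\W(w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expand}]
For $U\in\mathcal P_0$ and $u\in\mathcal P$, put $T_Uu=\int U(\zeta)u(z+\sqrt t\,\zeta)d\zeta$. The function $\bar U(\zeta)=\int_\zeta^\infty U-1_{\zeta<0}\int_\R U$ belongs to $\mathcal P_0$. If $[u]_c$ denotes the jump of $u$ at $c$, integration by parts gives
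\[
T_Uu=u(z)\int_\R U+\sum_c[u]_c\,\bar U\Big(\frac{c-z}{\sqrt t}\Big)+\sqrt t\;T_{\bar U}u' .
\]
Iterating, we see that $T_Uu$ is expandable.

(1) For the product of an outer and an inner term, expand the outer factor on each side of the centre. The product of two inner terms with different centres is smaller than any power of $t$. The other products are elementary.

An atom of $\nu$ acts by translation. The density $\dot\nu$ maps $\mathcal P$ into itself: the derivative of the convolution with $u$ is a finite combination of translates of $u$ plus the convolution with $\dot\nu'$, and we iterate. It maps $U((z-c)/\sqrt t)$ to $\sqrt t\,(T_U\dot\nu)(c-z)$, which is expandable.

(2) Condition on the number of jumps, as in \eqref{poisson}. Up to any power of $t$, each derivative of $P_e$ at $x=z+c(t)$ is a finite combination, with powers of $\sqrt t$ as coefficients, of integrals
\[
\int\phi_1^{(l)}\big(\zeta-\varsigma(t)\big)\,u(z+x_0+\sqrt t\,\zeta)\,d\zeta,\qquad u\in\mathcal P .
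\]
Here $\varsigma(t)$ has an asymptotic series in $\sqrt t$ with constant term $\xi_0$. Taylor expansion in $\varsigma-\xi_0$ reduces these integrals to the form $T_Uu$.

By Taylor's formula, $\chi(\xi)$ and its derivatives are expandable at $x=z+c(t)$. So is any function with bounded derivatives of all orders that equals $1-e^x$ for $x\le0$. Since $F=\M\big(\chi(\xi)(P_e-1+e^x)\big)$, assertion (2) follows from (1).

(3) Since $f$ is bounded, its terms of negative order cancel. To see this, consider the lowest order, and let $t\to0$ first at fixed $z$ and then at fixed $(z-c)/\sqrt t$. So let $f$ be elementary of order $j\ge0$ on $z>0$. We construct a sum $v$ of elementary terms of order at least $j+2$ such that $v$ is $C^1$, $v(t,0)$ is smaller than any power of $t$, and $\HH v-f$ is a sum of elementary terms of order at least $j+1$. Inner terms with $c<0$ are negligible, so we take $c\ge0$.

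With $\xi=\xi_0+(z-c)/\sqrt t$, we have $\HH(t^{m/2}U(\xi))=\frac12t^{m/2-1}\mathcal O_mU$. For $m>0$, the functions $\Psi_m(\pm\xi)$ are independent solutions of $\mathcal O_mU=0$, with Wronskian a multiple of $e^{-\xi^2/2}$. As $\xi\to+\infty$, they are of order $\xi^{-m-1}e^{-\xi^2/2}$ and $\xi^m$. By variation of constants, for $\varrho\in\mathcal P_0$ the equation $\mathcal O_mU=2\varrho$ has a solution in $\mathcal P_0$ with any prescribed jumps of $U$ and $U'$ at $\xi_0$. It also has one on $[\xi_0,\infty)$ with any prescribed value $U(\xi_0)$.

This handles inner terms, with $m=j+2$. For an outer term $t^{j/2}u(z)$, start from $\frac2{j+2}t^{j/2+1}u(z)$. Add homogeneous inner solutions that cancel its jumps, the jumps of its derivative, and its value at $0$. The error consists of outer terms of orders $j+1$ and $j+2$.

Repeat the construction until the error is $O(t^N)$. Then subtract $v(t,0)$, which is negligible together with its derivative. Lemma \ref{linear}(1) bounds the remainders in $Gf$ and $\pa_zGf$, up to $z=0$.
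\end{proof}

\end{document}
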